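# Quasi-$F$-split varieties with trivial canonical bundle are not uniruled

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a smooth projective quasi-$F$-split variety with numerically trivial canonical class, over a perfect field of characteristic $p>0$, is never geometrically uniruled. This extends theorems of Patakfalvi–Zdanowicz and Baudin. We give two singular versions, and a counterexample when the canonical class is not Cartier. Using crystalline companions, we also show that in the smooth $K$-trivial case the top Witt vector cohomology is free and non-zero, after passing to an étale cover of degree at most two if $p=2$.

## 1. Introduction

*Throughout, the ground field $k$ is perfect of characteristic $p>0$.* Let $X$ be a smooth projective variety of dimension $d$ with $K_X\sim0$. In contrast with characteristic zero, $X$ can be uniruled. Several conditions that might prevent this are expressed by the Frobenius action on $M(X)=H^d(X,W\mathcal O_X)$:

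- **(w-ord)** $F$ is bijective on $H^d(X,\mathcal O_X)$, that is, $X$ is $F$-split;
- **(Witt)** $M(X)\otimes\mathbb Q\neq0$;
- **(qF$^\infty$)** $F$ is not nilpotent on $M(X)$, that is, $X$ is quasi-$F^\infty$-split;
- **(qF)** $F$ is non-zero on $M(X)$, that is, $X$ is quasi-$F$-split.

Patakfalvi and Zdanowicz [PZ21] proved that (w-ord) excludes uniruledness. Baudin [Bau26] proved the same for (qF$^\infty$). He also showed that (qF) is strictly weaker, and left open whether it suffices. We establish the two labelled implications below.

$$
\text{(w-ord) or (Witt)}\Longrightarrow(\mathrm{qF}^\infty)\Longrightarrow(\mathrm{qF})\overset{\text{Thm. 1.1}}{\Longrightarrow}\text{not uniruled},
\qquad
(\mathrm{qF})\underset{p>2}{\overset{\text{Thm. 1.3}}{\Longrightarrow}}\text{(Witt)}.
$$

**Theorem 1.1 (Smooth case).** *Let $X$ be a smooth projective quasi-$F$-split variety over $k$. If $K_X\equiv0$, then $X$ is not geometrically uniruled. Otherwise it is geometrically uniruled.*

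Thus Frobenius acts as zero on the top Witt vector cohomology of every smooth projective uniruled $K$-trivial variety.

**Theorem 1.2 (Singular case).** *Let $X$ be a normal projective variety over $k$ such that $K_X$ is Cartier and $K_X\equiv0$.*

*(a) If $X$ is quasi-$F$-split, $S_3$ and $W\mathcal O$-rational, then $X$ is not geometrically uniruled.*

*(b) If $X$ is $F$-split, then $X$ is not geometrically uniruled if and only if it has canonical singularities.*

Part (a) contains the singular theorem of [PZ21]. Part (b) replaces its assumptions on the singularities by a necessary and sufficient one. The Cartier hypothesis cannot be dropped: for every odd $p$, Example 5.4 gives a unirational $F$-split variety with $2K_X\sim0$ and terminal, strongly $F$-regular singularities. So the extension considered in [PZ21, Remark 5.8] fails even for terminal varieties.

**Theorem 1.3 (Witt non-vanishing).** *Let $k$ be algebraically closed, and let $X$ be a smooth projective quasi-$F$-split variety of height $h$ with $K_X\sim0$. Then one of the following holds.*

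*(a) $M(X)$ is a free $W(k)$-module of rank $h$.*

*(b) $p=2$, the module $M(X)$ has length $h$, and (a) holds for an étale double cover of $X$.*

Case (b) occurs for singular Enriques surfaces [PZ21, Example 5.9] and for the bielliptic surfaces of [Bau26, §4]. Baudin conjectured that (qF) implies (qF$^\infty$) once $p$ exceeds a bound depending on $d$. Theorem 1.3 proves this for projective varieties, with the optimal bound $p>2$.

The proof of Theorem 1.3 uses Kedlaya's theorem on crystalline companions, which we cite from the arXiv preprint [Ked20]. None of the other results in this introduction depends on it.

**Corollary 1.4.** *If $X$ is smooth, projective and quasi-$F$-split with $K_X\equiv0$, then its tangent bundle is strongly semistable for every polarization.*

We do not treat imperfect ground fields, which [Bau26] allows under the assumption (qF$^\infty$). We also leave the following open.

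**Question 1.5.** Does Theorem 1.2(b) hold for quasi-$F$-split varieties?

### 1.1. Strategy of the proof

Suppose that $K_X\sim 0$. If $X$ is uniruled, a single power of $p$ kills $M(X')$ for all finite étale covers $X'\to X$ (Corollary 4.6). If $X$ is also quasi-$F$-split, this bounds the lengths of the modules $M(X')$.

The main new point is that these lengths are unbounded (Theorem 4.4). When $M(X)$ has finite length, there is a non-zero Bockstein map on $H^{d-1}(X,\mathcal O_X)$. Its kernel is the orthogonal of a class $\theta\in H^1(X,\mathcal O_X)$. A length count involving the quasi-$F$-splitting shows that $F^h\theta$ is a non-zero multiple of $\theta$, even though $F$ need not be injective on $H^1(X,\mathcal O_X)$. An Artin–Schreier cover therefore kills $\theta$, and this makes $M$ strictly longer.

In the limit over all covers we obtain a $p$-adic representation of $\pi_1(X)$. To prove Theorem 1.3 we show that its image is finite. Non-uniruledness forces all $F$-isocrystals on $X$ to have constant slopes, and we apply this to the companions of the representation.

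### 1.2. Historical remarks

Quasi-$F$-splitting was introduced by Yobuko [Yob19]. For Calabi–Yau varieties with no intermediate cohomology of $\mathcal O_X$, he identified it with finiteness of the Artin–Mazur height. Non-uniruledness in that setting goes back to Hirokado [Hir99]. Patakfalvi [Pat25] gave a cohomological criterion that does not assume $K_X\sim0$.

Artin–Schreier covers already appear in [PZ21], where $F$ is bijective on all of $H^1(X,\mathcal O_X)$. Proposition 4.5 is the Serre dual of the argument of [Bau26, §3], made uniform in étale covers. Baudin also gives a singular version of his theorem, for klt varieties and assuming the existence of a resolution. We use no resolutions.

Proposition 5.1 builds on Langer's work [Lan15]. The use of canonical classes of purely inseparable covers to prove strong semistability follows Jovinelly–Lehmann–Riedl [JLR26], who treat $F$-split varieties. Semistable lattices in isocrystals come from Esnault–Shiho [ES18]. The passage from unit-root companions to finite monodromy is due to Koshikawa [Kos17].

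## 2. General preliminaries

### 2.1. Notation and conventions

Varieties are geometrically integral, and $d\geq1$ denotes the dimension of $X$. An *étale cover* is connected and finite. We write $W=W(k)$, and $\ell$ for length over $W$. Since $k$ is perfect, kernels and images of Frobenius-semilinear maps are submodules, and their lengths add up as for linear maps.

For a normal projective variety $X$ and a coherent sheaf $\mathcal G$, Serre duality gives
$$\operatorname{Hom}(\mathcal G,\omega_X)\cong H^d(X,\mathcal G)^\vee. \tag{2.1}$$
If $X$ is also $S_3$, the cup product
$$H^1(X,\mathcal O_X)\times H^{d-1}(X,\omega_X)\longrightarrow H^d(X,\omega_X)\cong k \tag{2.2}$$
is a perfect pairing [PZ21, Proposition 2.4].

### 2.2. Quasi-$F$-splitting

We denote by $F$, $V$ and $R$ the Frobenius, Verschiebung and restriction maps on Witt vectors. We also regard $F$ and $V$ as endomorphisms of each $W_n\mathcal O_X$, so that $FV=VF=p$.

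**Definition 2.1** ([Yob19]). A variety $X$ is *$n$-quasi-$F$-split* if there is a $W_n\mathcal O_X$-linear map $\sigma\colon F_*W_n\mathcal O_X\to\mathcal O_X$ with $\sigma\circ F=R^{n-1}$. It is *quasi-$F$-split* if this holds for some $n$, and the least such $n$ is its *height*. Height one means that $X$ is (globally) $F$-split.

**Lemma 2.2** (cf. [KTT+22, §3]). *Let $X$ be normal, projective and quasi-$F$-split.*

*(a) The variety $X_{\bar k}$ and its étale covers are quasi-$F$-split.*

*(b) The linear system $|(1-p^j)K_X|$ is non-empty for some $j\ge1$.*

*Proof.* An étale map $X'\to X$ induces an étale map $W_nX'\to W_nX$, along which $F$ and $R$ are compatible with base change [LZ04, Appendix]. So $\sigma$ pulls back. Passing to a limit over finite extensions of $k$ gives (a).

For (b), take the largest $j$ such that $\sigma$ is non-zero on $V^{j-1}W_n\mathcal O_X$. Then $a\mapsto\sigma(V^{j-1}[a])$ is a non-zero element of
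$$\operatorname{Hom}(F^j_*\mathcal O_X,\mathcal O_X)=H^0(X,(1-p^j)K_X).\qquad\square$$

### 2.3. Rational curves

In this subsection $k=\bar k$. A projective variety $X$ is *uniruled* if there is a dominant rational map $\mathbb P^1\times Z\dashrightarrow X$ with $\dim Z=d-1$. After shrinking $Z$, this map is a morphism. Étale covers of $\mathbb P^1\times Z$ have the form $\mathbb P^1\times Z'$, so étale covers of uniruled varieties are uniruled.

The Miyaoka–Mori theorem [Kol96, II.5.8], applied to general complete intersection curves, says that for $Y$ normal projective of dimension $d$ and $H$ ample,
$$K_Y\cdot H^{d-1}<0\ \Longrightarrow\ Y\text{ is uniruled}. \tag{2.3}$$

The next statement is familiar when resolutions exist.

**Proposition 2.3.** *Let $X$ be normal and projective, with $K_X$ Cartier and $K_X\equiv0$. If $X$ is not canonical, then it is uniruled.*

*Proof.* We may assume that $k$ is uncountable. Let $E$ be a prime divisor of discrepancy at most $-1$ on a normal projective birational model $Y_0\to X$. Choose a normal projective modification $g\colon Y\to Y_0$, an isomorphism over the smooth locus, with two properties: $g^*\Omega_{Y_0}/\text{torsion}$ is locally free, and $\operatorname{Fitt}_d(\Omega_{Y_0})\mathcal O_Y=\mathcal O_Y(-J)$ is invertible.

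Write $\pi\colon Y\to X$ for the composite. Let $D$ be the divisor of the natural rational section of
$$\det(g^*\Omega_{Y_0}/\text{torsion})(J)\otimes\pi^*\omega_X^{-1}.$$
It is Cartier and $\pi$-exceptional, with coefficient at most $-1$ along $E$.

We claim that $D$ is not pseudo-effective. Otherwise $D+\epsilon\pi^*H$ is big for $H$ ample and every rational $\epsilon>0$. A section of a multiple gives $B\in|m\epsilon H|$ with $\pi^*B\geq mE$. For $A$ ample on $Y$ we obtain $\epsilon\,\pi^*H\cdot A^{d-1}\ge E\cdot A^{d-1}$, which is false for small $\epsilon$.

The pseudo-effective cone is dual to the cone generated by complete intersection curves on birational models [FL17, Theorem 2.22]. Hence a general point of $Y_0$ lies on the image of a smooth projective curve $f\colon C\to Y_0$ whose lift to $Y$ satisfies $D\cdot C<0$. The torsion of $f^*\Omega_{Y_0}$ has length $J\cdot C$, so $\deg f^*\Omega_{Y_0}=D\cdot C$. By [Kol96, I.2.16],
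$$\dim_{[f]}\operatorname{Hom}(C,Y_0)\ \ge\ \operatorname{hom}(f^*\Omega_{Y_0},\mathcal O_C)-\operatorname{ext}^1(f^*\Omega_{Y_0},\mathcal O_C)=-D\cdot C+d(1-g(C)).$$
Composing $f$ with powers of Frobenius makes the right side arbitrarily large. We may then deform the map while fixing the image of one point. Bend-and-break gives a rational curve through that point. $\square$

## 3. Witt vector cohomology and isocrystals

From now on $k=\bar k$, except in the reduction step of the proof of Theorem 1.2 and in statements about finite fields.

### 3.1. Basics of $W\mathcal O$-cohomology

For $X$ projective, put $M_n(X)=H^d(X,W_n\mathcal O_X)$. These modules have finite length, and $M(X)=\varprojlim M_n(X)$ [PZ21, Proposition 3.4]. The exact sequence
$$0\to W\mathcal O_X\xrightarrow{V^n}W\mathcal O_X\to W_n\mathcal O_X\to0$$
yields
$$H^{d-1}(X,W_n\mathcal O_X)\xrightarrow{\ \delta_n\ }M(X)\xrightarrow{\ V^n\ }M(X)\longrightarrow M_n(X)\longrightarrow0. \tag{3.1}$$
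The triples $(F,F,F)$, $(\mathrm{id},V^{n-1},V^{n-1})$ and $(V^{n-1},\mathrm{id},R^{n-1})$ are morphisms between these short exact sequences. Therefore
$$\delta_nF=F\delta_n,\qquad \delta_nV^{n-1}=\delta_1,\qquad \delta_1R^{n-1}=V^{n-1}\delta_n, \tag{3.2}$$
where in the middle identity $V^{n-1}$ is the map $\mathcal O_X\to W_n\mathcal O_X$.

**Lemma 3.1.** *Let $f\colon Y'\to Y$ be a finite surjective separable morphism of normal projective varieties. There are trace maps $\operatorname{Tr}\colon f_*W_n\mathcal O_{Y'}\to W_n\mathcal O_Y$ commuting with $F,V,R$. They induce surjections $M_n(Y')\to M_n(Y)$ and $M(Y')\to M(Y)$. If $f$ is étale and Galois with group $G$, they identify $M_n(Y)$ with the coinvariants $M_n(Y')_G$.*

*Proof.* Define $\operatorname{Tr}(a)$ as the Witt vector sum of the conjugates of $a$ over $k(Y)$. Its components are Galois invariant and integral over $\mathcal O_Y$, so they lie in $\mathcal O_Y$.

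On the graded pieces of the $V$-filtration this is the usual trace. Hence $\operatorname{Tr}$ is surjective over a dense open set, and in the étale Galois case it induces $(f_*W_n\mathcal O_{Y'})_G\cong W_n\mathcal O_Y$. The functor $H^d$ is right exact and kills sheaves supported in smaller dimension. This proves the assertions for $M_n$, and surjectivity passes to the limit by the Mittag-Leffler condition. $\square$

### 3.2. $W\mathcal O$-rational singularities

We use quasi-resolutions and $W\mathcal O$-rationality in the sense of [CR12] and [PZ21, §3.2]. We need the following facts from these sources.

- Every projective variety has a quasi-resolution. Composing one with a projective birational morphism of the target gives a quasi-resolution again.
- Smooth varieties are $W\mathcal O$-rational. The property is preserved by étale covers and by separable algebraic extensions of the ground field.
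- Let $X$ be $W\mathcal O$-rational and $g\colon Y_1\to X$ a quasi-resolution. Then one power $p^c$ kills $g_*W_n\mathcal O_{Y_1}/W_n\mathcal O_X$ and $R^ig_*W_n\mathcal O_{Y_1}$ for all $i,n\geq1$ [PZ21, Proposition 3.10].

**Lemma 3.2.** *Let $Y\to X$ be a birational morphism of normal projective varieties, with $X$ being $W\mathcal O$-rational. Then a single power of $p$ kills the kernel of $M_n(X')\to M_n(Y\times_XX')$ for all $n$ and all étale covers $X'\to X$.*

*Proof.* Choose a quasi-resolution $Y_1\to Y$, and let $g\colon Y_1\to X$ be the composite. The cone of $W_n\mathcal O_X\to Rg_*W_n\mathcal O_{Y_1}$ has cohomology sheaves in non-negative degrees, all killed by $p^c$. By flat base change the same is true over $X'$.

So $p^{cd}$ kills the $(d-1)$-st hypercohomology of the cone over $X'$. It therefore kills the kernel of $M_n(X')\to M_n(Y_1\times_XX')$, which contains the kernel in the statement. $\square$

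### 3.3. $F$-isocrystals

The results recalled here are used only for Theorem 1.3. Let $X$ be smooth and projective. An *isocrystal* is a coherent crystal on $X/W$ up to isogeny. A *lattice* in it is a $p$-torsion-free representative $E$, and $\bar E$ denotes the induced sheaf with connection on $X$. An *$F$-isocrystal* is an isocrystal $\mathcal E$ with an isomorphism $\varphi\colon F^*\mathcal E\to\mathcal E$.

**Theorem 3.3.**

*(a)* ([ES18, §4]) *Fix a polarization. Every irreducible isocrystal has a lattice $E$ such that $\bar E$ is torsion-free and slope semistable as a sheaf with connection.*

*(b)* (Grothendieck, Katz, de Jong–Oort; see [Ked22a, §§3–4]) *The locus where the Newton polygon of an $F$-isocrystal differs from the generic one is closed, and is empty or of pure codimension one. If it is empty, there is a canonical filtration by sub-$F$-isocrystals whose quotients each have a single slope. This holds over any perfect field.*

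**Theorem 3.4** ([Abe18], [AE19], [Ked22b], [Ked20]). *Let $X_0$ be a smooth projective variety over a finite field. Let $\mathcal E$ be an irreducible $F$-isocrystal on $X_0$ with $\overline{\mathbb Q}_p$-coefficients and determinant of finite order.*

*(a) Its Frobenius eigenvalues at closed points are algebraic numbers, of absolute value $1$ at every place not above $p$.*

*(b) For every $\tau\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ there is an irreducible $F$-isocrystal $\mathcal E^\tau$, with determinant of finite order, whose Frobenius eigenvalues are the $\tau$-conjugates of those of $\mathcal E$.*

The reference [Ked20] is needed for (b) when $\dim X_0>1$.

## 4. Top Witt vector cohomology

### 4.1. Quasi-$F$-split varieties

Let $X$ be normal and projective with $\omega_X\cong\mathcal O_X$. Write $M=M(X)$ and $M_n=M/V^nM$. By (2.1), $\ell(M/VM)=1$, so each $V^iM/V^{i+1}M$ has length at most one. In particular, if $\ell(M)<\infty$, the only $V$-stable submodules of $M$ are the $V^iM$.

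**Lemma 4.1** (cf. [Yob19], [Bau26, §3]). *The variety $X$ is quasi-$F$-split if and only if $F\neq0$ on $M$. In that case its height $h$ is the least integer with $F\ne0$ on $M_h$, and*
$$FM=V^{h-1}M,\qquad pM=V^hM,\qquad \ell(M)\geq h.$$
*All étale covers of $X$ then have height $h$.*

*Proof.* If $\sigma F=R^{n-1}$, then $F\neq0$ on $M_n$, because $R^{n-1}\colon M_n\to M_1$ is onto.

Conversely, let $h$ be minimal with $F\neq0$ on $M_h$. Then $FM\subset V^{h-1}M$ and $FM\not\subset V^hM$, so $\ell(M)\geq h$. As $F$ commutes with $V$, it maps each graded piece $\operatorname{gr}^i_VM$ onto $\operatorname{gr}^{i+h-1}_VM$. By completeness $FM=V^{h-1}M$, and hence $pM=V^hM$.

The map $F$ induces a ring homomorphism $\iota\colon\mathcal O_X\to\mathcal Q=F_*(W_h\mathcal O_X/p)$, which makes $\mathcal Q$ a coherent $\mathcal O_X$-module. We have $H^d(X,\mathcal Q)=M_h/pM_h=M_h$, and $H^d(\iota)\circ R^{h-1}=F\neq0$. Thus $H^d(\iota)$ is injective. By (2.1), $\iota$ has a retraction, so $X$ is $h$-quasi-$F$-split.

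Finally, let $X'\to X$ be an étale cover. Since $M(X')\to M$ is onto, $X'$ has some finite height $h'$. Then $V^{h'-1}M=FM=V^{h-1}M\ne0$, so $h'=h$. $\square$

For the rest of this subsection, $X$ has height $h<\infty$ and $\sigma\colon F_*W_h\mathcal O_X\to\mathcal O_X$ is a splitting. Put $U_j=H^{d-1}(X,W_j\mathcal O_X)$.

**Lemma 4.2.** *For every $\alpha\in U_1$ there is $\beta\in U_h$ with $F\beta=V^{h-1}\alpha$.*

*Proof.* We have $\ell(M_i)=i$ for $i\le h$. Comparing lengths in the exact sequence
$$U_h\to U_j\to M_{h-j}\xrightarrow{V^j}M_h\to M_j\to0$$
shows that $U_h\to U_j$ is onto for every $j\leq h$. Set $U=U_h$. It follows that $\ker(R^{h-1}\colon U\to U_1)=VU$ and that $V^{h-1}U_1=V^{h-1}U$.

If $F\beta=0$, then $R^{h-1}\beta=\sigma(F\beta)=0$. Hence $\ker(F|_U)\subset VU$, and so
$$\ell(U/FU)=\ell(\ker F|_U)=\ell(\ker F|_{VU})=\ell(VU/FVU).$$
Because $V^hU=0$, we have surjections
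$$U/FU\longrightarrow U/(FU+V^{h-1}U)\xrightarrow{\ V\ }VU/FVU.$$
The two ends have equal length, so the first map is bijective. That is, $V^{h-1}U\subset FU$. $\square$

**Proposition 4.3.** *Assume that $X$ is $S_3$ and $\ell(M)<\infty$. Then there is $\theta\in H^1(X,\mathcal O_X)$ with $F^h\theta=\theta$ such that, for all $\alpha\in U_1$,*
$$\delta_1\alpha=0\iff\theta\cup\alpha=0.$$

*Proof.* By (3.1), the image of $\delta_1$ is $\ker(V|_M)$, which has length one. So $N=\ker\delta_1$ is a hyperplane in $U_1$. By (2.2), it is the orthogonal of some $\theta\neq0$.

Consider $\psi=\sigma\circ V^{h-1}\colon F^h_*\mathcal O_X\to\mathcal O_X$. It is $\mathcal O_X$-linear, because $V^{h-1}(a^{p^h}b)=F[a]\cdot V^{h-1}b$. We claim that
$$\alpha\in N\iff\psi(\alpha)\in N. \tag{4.1}$$

Choose $\beta$ as in Lemma 4.2. Applying $\sigma$ gives $R^{h-1}\beta=\psi(\alpha)$. For $\mu=\delta_h\beta$, the identities (3.2) now give
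$$F\mu=\delta_1\alpha,\qquad V^{h-1}\mu=\delta_1\psi(\alpha).$$
The endomorphisms $F$ and $V^{h-1}$ of $M$ have the same image. Their kernels are therefore $V$-stable submodules of equal length, and so they coincide. This proves (4.1).

In particular $\psi\neq0$. By (2.1), $\psi$ acts bijectively on the one-dimensional space $H^d(X,\mathcal O_X)$. Linearity of $\psi$ gives
$$\psi(F^h\theta\cup\alpha)=\theta\cup\psi(\alpha).$$
Together with (4.1), this shows that the orthogonal of $F^h\theta$ is also $N$. Hence $F^h\theta=c\theta$ with $c\in k^\times$. Since $k=\bar k$, we can rescale $\theta$ to make $c=1$. $\square$

**Theorem 4.4.** *Let $X$ be a normal, $S_3$, projective, quasi-$F$-split variety with $\omega_X\cong\mathcal O_X$. For every $n$ there is an étale cover $X'\to X$ with $\ell(M(X'))\geq n$.*

*Proof.* The hypotheses pass to étale covers. So it suffices to assume $\ell(M)<\infty$ and to find one cover with $\ell(M(X'))>\ell(M)$.

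Take $\theta$ as in Proposition 4.3. The Artin–Schreier sequence
$$0\to\mathbb F_{p^h}\to\mathcal O_X\xrightarrow{F^h-1}\mathcal O_X\to0$$
shows that $\theta$ comes from an étale $\mathbb F_{p^h}$-torsor. A connected component $f\colon X'\to X$ of this torsor satisfies $f^*\theta=0$.

Suppose that the surjection $\operatorname{Tr}\colon M(X')\to M$ is bijective. Pick $0\ne\mu'\in M(X')$ with $V\mu'=0$, and write $\mu'=\delta_1\alpha'$. Then $\delta_1(\operatorname{Tr}\alpha')=\operatorname{Tr}\mu'\neq0$. On the other hand,
$$\theta\cup\operatorname{Tr}\alpha'=\operatorname{Tr}(f^*\theta\cup\alpha')=0.$$
This contradicts Proposition 4.3. $\square$

### 4.2. Uniruled varieties

**Proposition 4.5.** *Let $X$ be a normal projective uniruled variety. There are a normal projective birational model $Y\to X$ and an integer $e$ such that $F^e=0$ on $M_n(Y\times_XX')$ for all $n$ and all étale covers $X'\to X$.*

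*Proof.* Take a dominant generically finite map $\mathbb P^1\times Z\dashrightarrow X$ with $Z$ normal projective. Flatten the closure of its graph over $X$ [RG71], and normalize. This gives a normal projective model $Y\to X$ and a finite surjection $T\to Y$, where $T$ is normal and has a birational morphism to $\mathbb P^1\times Z$.

That birational morphism is an isomorphism outside a subset of codimension two in the target. So $T$ contains $\mathbb P^1\times Z^\circ$ as an open subset, for some smooth dense open $Z^\circ\subset Z$.

Factor $T\to S\to Y$, with $S$ normal, the first map purely inseparable and the second separable. Choose $e$ with $\mathcal O_T^{p^e}\subset\mathcal O_S$. Let $T',S',Y'$ be the base changes along $X'\to X$.

Each component of $T'$ contains an open subset $\mathbb P^1\times Z'$. Hence $H^0(T',\omega_{T'})=0$. By (2.1) and induction on $n$, we get $M_n(T')=0$. The endomorphism $F^e$ of $W_n\mathcal O_{S'}$ factors through $W_n\mathcal O_{T'}$, so it kills $M_n(S')$. By Lemma 3.1, applied to a component of $S'$, it kills $M_n(Y')$. $\square$

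**Corollary 4.6.** *If $X$ is moreover $W\mathcal O$-rational, there is an integer $a$ with $p^aM(X')=0$ for every étale cover $X'\to X$.*

*Proof.* Combine Proposition 4.5 and Lemma 3.2 with the identity $p^e=V^eF^e$. $\square$

## 5. Quasi-$F$-split Calabi–Yau varieties

The first two subsections are needed only for Theorem 1.3 and Corollary 1.4.

### 5.1. Semistable sheaves

Fix an ample divisor $H$ on $X$. Degrees on a finite cover of $X$ are taken with respect to the pullback of $H$. We use three known results.

- For a torsion-free sheaf $\mathcal G$ and $e\gg0$, the Harder–Narasimhan quotients of $F^{e*}\mathcal G$ are strongly semistable [Lan04, Theorem 2.7].
- Tensor products of strongly semistable sheaves, modulo torsion, are strongly semistable (Ramanan–Ramanathan; see [Lan04, Theorem 6.1]).
- A finite morphism $q\colon Y\to Z$ of normal varieties with $k(Y)^p\subset k(Z)$ satisfies [Eke87]
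$$K_Y\sim q^*K_Z+(p-1)c_1(\mathcal T_{Y/Z}). \tag{5.1}$$

**Proposition 5.1.** *Let $X$ be smooth, projective and not uniruled, with $K_X\equiv0$. Then every semistable torsion-free sheaf on $X$ is strongly semistable, and $\mathcal T_X$ is strongly semistable.*

*Proof.* No finite cover of $X$ is uniruled. By (2.3), every normal finite cover $Y$ therefore has $\deg K_Y\geq0$.

Suppose that $\mathcal G$ is semistable but not strongly semistable, and put $K=k(X)$. For large $e$, the Harder–Narasimhan filtration of $F^{e*}\mathcal G$ is non-trivial, with strongly semistable quotients $\mathcal Q_1,\mathcal Q_2,\dots$ of decreasing slopes. It defines a $K^{1/p^e}$-point of a flag variety of $\mathcal G_K$. Let $L\subset K^{1/p^e}$ be the residue field of this point. Then $L\ne K$, since otherwise the filtration would descend and destabilize $\mathcal G$.

Put $L_i=K\cdot L^{p^i}$, and let $Y_i$ be the normalization of $X$ in $L_i$, so that $Y_e=X$. The flag pulled back by $F^i$ is a point of the flag bundle $P_i$ of $F^{i*}\mathcal G$, with residue field $L_i$. Away from codimension two it gives a morphism $s\colon Y_i\to P_i$. Since $\Omega_{L_i/K}=\Omega_{L_i/L_{i+1}}$, we obtain a generically surjective map
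$$s^*\Omega_{P_i/X}\longrightarrow\mathcal T_{Y_i/Y_{i+1}}^\vee.$$

Pull this map back along the finite morphism $X\to Y_i$ given by $L_i\subset K^{1/p^e}$. The source then has a filtration with quotients $F^{i*}(\mathcal Q_a\otimes\mathcal Q_b^\vee)$ for $a<b$. These are semistable of positive slope. Hence $\deg\mathcal T_{Y_i/Y_{i+1}}<0$ whenever $L_i\neq L_{i+1}$. Applying (5.1) to each step gives $\deg K_{Y_0}<0$, a contradiction.

Now suppose that $\mathcal T_X$ is unstable. Its maximal destabilizing subsheaf $\mathcal F$ is strongly semistable of positive slope. Comparing slopes, the bracket map $\mathcal F\otimes\mathcal F\to\mathcal T_X/\mathcal F$ vanishes, and then so does the $p$-th power map $F^*\mathcal F\to\mathcal T_X/\mathcal F$.

Thus $\mathcal F=\mathcal T_{X/Z}$ for a factorization $X\to Z\to X^{(p)}$ of the relative Frobenius. By (5.1) and (2.3), $Z$ is uniruled. Then so is $X^{(p)}$, and hence $X$, a contradiction. $\square$

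**Proposition 5.2.** *For $X$ as in Proposition 5.1, every $F$-isocrystal $(\mathcal E,\varphi)$ on $X$ has constant Newton polygon.*

*Proof.* By Theorem 3.3(b) and passage to exterior powers, it suffices to show that the smallest slope is the same at all points of codimension at most one.

The functor $F^*$ is exact and faithful, and $F^*\mathcal E\cong\mathcal E$. Comparing lengths, it sends the irreducible constituents of $\mathcal E$ to irreducible isocrystals. So $\varphi$ preserves the socle. By induction on the rank, we may assume that $\mathcal E$ is a direct sum of irreducible isocrystals.

For each summand choose a lattice $E_i$ as in Theorem 3.3(a). A general complete intersection curve lifts to $W$, and $E_i$ gives a vector bundle with connection on the lift. Such a bundle has degree zero, so $\deg\bar E_i=0$.

If $\mathcal S\subset\bar E_i$ were a maximal destabilizing subsheaf, the $\mathcal O_X$-linear map $\mathcal S\to(\bar E_i/\mathcal S)\otimes\Omega_X$ would vanish by Proposition 5.1. Then $\mathcal S$ would be preserved by the connection, which is impossible. Hence, for $E=\bigoplus E_i$, the sheaf $\bar E$ is semistable of degree zero. By Proposition 5.1 it is strongly semistable.

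Let $a_n$ be the largest integer with $\varphi^n(F^{n*}E)\subset p^{a_n}E$. The reduction of $p^{-a_n}\varphi^n$ is a non-zero map $F^{n*}\bar E\to\bar E$. It cannot vanish along a prime divisor $P$, since it would then map into $\bar E^{\vee\vee}(-P)$, which is semistable of negative slope.

So at each point of codimension at most one, $E$ is locally free and $\varphi^n$ is exactly divisible by $p^{a_n}$. The smallest slope there is $\lim a_n/n$ [Kat79, §1.4], which does not depend on the point. $\square$

### 5.2. Étale fundamental groups

**Proposition 5.3.** *Let $X_0$ be a variety over $\mathbb F_q$ such that $X=X_0\otimes\overline{\mathbb F}_q$ is as in Proposition 5.1. In every continuous finite-dimensional $\mathbb Q_p$-representation of $\pi_1(X_0)$, an open subgroup of $\pi_1(X)$ acts unipotently.*

*Proof.* It suffices to show that $\pi_1(X)$ has finite image in each absolutely irreducible constituent $\rho$, which is defined over a finite extension of $\mathbb Q_p$. The image of $\pi_1(X)$ in $\pi_1(X_0)^{\mathrm{ab}}$ is finite [KL81]. After twisting by a character of $\operatorname{Gal}(\overline{\mathbb F}_q/\mathbb F_q)$, we may therefore assume that $\det\rho$ has finite order.

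Let $\mathcal E$ be the irreducible unit-root $F$-isocrystal corresponding to $\rho$ [Cre87]. Each $\mathcal E^\tau$ from Theorem 3.4 has constant Newton polygon, by Proposition 5.2 applied after restricting coefficients to $\mathbb Q_p$. Being irreducible, it has a single slope by Theorem 3.3(b). That slope is zero, because the determinant has finite order.

Thus the Frobenius eigenvalues of $\rho$ have absolute value $1$ at every place, and so they are roots of unity. They have bounded degree over $\mathbb Q_p$, so they form a finite set. By Chebotarev's theorem, the trace of $\rho$ takes finitely many values.

By Burnside's theorem, the image of $\rho$ contains a basis $g_1,\dots,g_r$ of the matrix algebra. An element $g$ of the image is determined by the numbers $\operatorname{tr}(gg_i)$. Hence the image is finite. $\square$

### 5.3. Main results

*Proof of Theorem 1.2.* The hypotheses are preserved by base change to $\bar k$, and having canonical singularities is unaffected by it. So assume $k=\bar k$. The "only if" part of (b) is Proposition 2.3.

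For the remaining assertions, suppose that $X$ is uniruled. By Lemma 2.2(b), $K_X$ is torsion of order prime to $p$. The associated cyclic cover is étale, so it is uniruled and inherits the other hypotheses. We may therefore assume $\omega_X\cong\mathcal O_X$.

In case (a), let $h$ be the height of $X$, and take $a$ as in Corollary 4.6. By Lemma 4.1, every étale cover satisfies $V^{ha}M(X')=p^aM(X')=0$. So $\ell(M(X'))\leq ha$ for all $X'$, which contradicts Theorem 4.4.

In case (b), suppose that $X$ is canonical, and take $\pi\colon Y\to X$ as in Proposition 4.5. Then $\pi_*\omega_Y=\omega_X$, so $H^d(X,\mathcal O_X)\to H^d(Y,\mathcal O_Y)$ is bijective by (2.1). Frobenius is therefore nilpotent on $H^d(X,\mathcal O_X)\neq0$. But it is injective there, because $X$ is $F$-split. $\square$

*Proof of Theorem 1.1 and Corollary 1.4.* If $K_X\equiv0$, apply Theorem 1.2(a) and then Proposition 5.1. Otherwise, the effective divisor in Lemma 2.2(b) is non-zero, and (2.3) applies. $\square$

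*Proof of Theorem 1.3.*

**Step 1: a representation of $\pi_1(X)$.** Let $X'$ run through the Galois étale covers dominated by a fixed universal cover. By Lemma 3.1 and Theorem 4.4, the system $M_n(X')$ with its trace maps stabilizes at a module of length $n$. Let $M_\infty$ be the limit of these stable values over $n$.

Then $V$ is injective on $M_\infty$, and $M_\infty/V^nM_\infty$ is the $n$-th stable value. Lemma 4.1 gives
$$FM_\infty=V^{h-1}M_\infty,\qquad pM_\infty=V^hM_\infty.$$
So $M_\infty$ is $p$-adically complete with $\ell(M_\infty/p^n)=hn$. It is therefore free of rank $h$ over $W$.

A non-zero $W$-linear endomorphism commuting with $V$ induces bijections $\operatorname{gr}_V^i\to\operatorname{gr}_V^{i+j}$ for some fixed $j$ and all $i$. Hence
$$\text{every non-zero $W$-linear endomorphism of $M_\infty$ commuting with $V$ is injective.} \tag{5.2}$$

The group $\pi_1(X)$ acts $W$-linearly on $M_\infty$, commuting with $F$ and $V$. Let $\Gamma$ be its image. By Lemma 3.1, $M_n(X')$ is the module of $\pi_1(X')$-coinvariants of $M_\infty/V^n$. Since $\ell(M_h(X))=h$, the group $\Gamma$ acts trivially on $M_\infty/p$.

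**Step 2: it suffices to show that $\Gamma$ is finite.** An element of finite order in $\operatorname{GL}_h(W)$ is trivial if it is congruent to $1$ modulo $p$ for odd $p$, or modulo $4$ for $p=2$.

Suppose that $\Gamma$ is finite. For odd $p$ it is then trivial. For $p=2$, each $g\in\Gamma$ satisfies $g^2\equiv1\pmod4$. So $g^2=1$, and $g=\pm1$ by (5.2).

If $\Gamma=1$, then $M(X)=M_\infty$, which is (a). Otherwise $M(X)=M_\infty/2M_\infty$, and the double cover defined by $\Gamma$ has $M(X')=M_\infty$. This is (b).

**Step 3: the case $k=\overline{\mathbb F}_p$.** Choose a model $X_0$ over a finite field. By functoriality, $\pi_1(X_0)$ acts additively on $M_\infty$, commuting with $F$ and $V$. Every element of $M_\infty/V^n$ has an open stabilizer.

The operator $V^{1-h}F$ is bijective on $M_\infty$, and semilinear for the $h$-th power of Frobenius. By Lang's theorem, its fixed points form a free $W(\mathbb F_{p^h})$-module $\Lambda$ of rank $h$ that spans $M_\infty$ over $W$. The group $\pi_1(X_0)$ acts continuously and $\mathbb Z_p$-linearly on $\Lambda$.

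By Proposition 5.3, an open subgroup of $\pi_1(X)$ acts unipotently on $\Lambda$, and hence on $M_\infty$. By (5.2) it acts trivially. So $\Gamma$ is finite.

**Step 4: arbitrary $k$.** We claim that if $m=\ell(M(X))$ is finite, then $m=h$.

Spread $X$ out to a smooth projective family with geometrically connected fibres and trivial relative canonical bundle, over a finitely generated subring of $k$. Let $A\subset k$ be the perfection of this ring, and let $\mathcal X$ be the family over $A$. Put $N=H^d(\mathcal X,W_{m+1}\mathcal O_{\mathcal X})$.

Let $A\to k'$ be a map to a perfect field. The graded pieces of $W_{m+1}\mathcal O_{\mathcal X}$ are flat over $A$, and $A\otimes^L_{W(A)}W(k')=k'$. So the Čech complex of this sheaf commutes with derived base change. Taking top cohomology gives
$$N\otimes_{W(A)}W(k')\cong M_{m+1}(\mathcal X_{k'}),$$
compatibly with $F$ and $V$.

Each $\operatorname{gr}_V^iN$ is a cyclic $A$-module. After localizing $A$, we may assume that each is zero or free. These graded pieces then commute with base change. Taking $k'=k$ shows that they have rank one for $i<m$ and vanish for $i=m$. It also shows that $FN\subset V^{h-1}N$, and that $F\colon\operatorname{gr}^0_VN\to\operatorname{gr}^{h-1}_VN$ is non-zero. After localizing once more, this map is bijective.

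Now choose a map $A\to\overline{\mathbb F}_p$. The resulting fibre has top Witt vector cohomology of length $m$, and it has height $h$ by Lemma 4.1. Steps 2 and 3 give $m=h$, which proves the claim.

By Theorem 4.4, some Galois étale cover $X'$ has $\ell(M(X'))>h$. The claim, applied to $X'$, shows that this length is infinite. Then $M_\infty\to M(X')$ is bijective, so $\pi_1(X')$ acts trivially on $M_\infty$. Hence $\Gamma$ is finite. $\square$

We finish by showing that $K_X$ must be Cartier in Theorem 1.2(b). For $p=2$ the issue does not arise: an $F$-splitting makes $-K_X$ effective, so $K_X\equiv0$ already gives $K_X\sim0$.

**Example 5.4.** Let $p$ be odd. Let $A(y_1,\dots,y_p)$ and $B(x_1,\dots,x_p)$ be general forms of degree $2p$, and set
$$X'=\{A(y)=B(x)\}\subset\mathbb P^{2p-1},\qquad \iota(x,y)=(-x,y),\qquad X=X'/\iota.$$
We claim that *$X$ is terminal, strongly $F$-regular, $F$-split and unirational, with $2K_X\sim0$.*

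*Unirationality.* In the chart $x=t(1,u)$, $y=(1,v)$, the equation of $X'$ reads $t^{2p}=a(v)/b(u)$, where $a$ and $b$ are the dehomogenized forms. Hence
$$k(X)=k(u,v,t^2)\subset k(u^{1/p},v^{1/p}).$$

*Singularities of $X'$.* The hypersurfaces $A=0$ and $B=0$ in $\mathbb P^{p-1}$ are smooth. So $X'$ is singular only where $AB\neq0$, over the critical points of $a/b$ in charts as above. These critical points are non-degenerate. Indeed, a degenerate critical point of $a$ or $b$ imposes $p$ conditions on its $2$-jet, while the point moves in dimension $p-1$.

The singularities of $X'$ are thus formally of the form
$$s^p=z_1^2+\dots+z_{2p-2}^2.$$
Blowing up the singular point has discrepancy $2p-4>0$ and lowers the exponent of $s$ by two. Repeating this gives a resolution, so $X'$ is terminal. These Gorenstein singularities are strongly $F$-regular, because the quadric cone $s=0$ is.

*Singularities of $X$.* The fixed locus of $\iota$ has codimension $p$ and lies in the smooth locus of $X'$. Along its image, $X$ is étale locally $(\mathbb A^p/\pm1)\times\mathbb A^{p-2}$. This singularity is strongly $F$-regular, and one blow-up resolves it with discrepancy $p/2-1>0$. So $X$ is terminal. As $K_{X'}\sim0$ and $X'\to X$ is étale in codimension one, $2K_X\sim0$.

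*$F$-splitting.* Let $c(B)$ be the coefficient of $(x_1\cdots x_p)^{p-1}$ in $B^{(p-1)/2}$. It equals $1$ for $B=(x_1\cdots x_p)^2$, so it is non-zero for general $B$. The coefficient of $\prod_i(x_iy_i)^{p-1}$ in $(A-B)^{p-1}$ is
$$\pm\binom{p-1}{(p-1)/2}c(A)c(B)\neq0.$$
By Fedder's criterion, $X'$ is $F$-split. So is $X$, since $\mathcal O_X$ is a direct summand of the pushforward of $\mathcal O_{X'}$.
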